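# Consistency and asymptotic normality of MLE for unaligned sequences, with application in phylogenetics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study maximum likelihood estimators (MLEs) in hidden Markov models that emit several sequences whose alignment is not observed. We give sufficient conditions, in terms of stationary means and covariances of the fully observed chain, for exponential decay of the likelihood ratio, strong consistency and asymptotic normality. For pair hidden Markov models with matching marginals, we determine exactly when the divergence rate vanishes, which answers a question left open by Arribas-Gil, Gassiat and Matias. For the TKF91 model with equal insertion and deletion rates, we prove that the MLE computed from unaligned sequences recovers the tree, and that its branch lengths and substitution rates are asymptotically normal. No rate or branch length is assumed to be small.

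## 1 Introduction

Related biological sequences differ by insertions and deletions as well as by substitutions, so one does not know which of their letters share an ancestor. Statistical alignment treats this correspondence as a hidden variable and sums it out of the likelihood. Its basic models are the TKF91 model [TKF91] and the pair hidden Markov model (pair-HMM) [DEKM98]; see [MGA26] for a recent survey. We ask whether the resulting MLE converges as the sequences grow, and at what rate.

For ordinary hidden Markov models the answer is classical [BP66, BRR98]. Consistency is also known for phylogenies when the true alignment is given [Ch96, TG16]. The unaligned case was taken up by Arribas-Gil, Gassiat and Matias [AGM06]. They showed that the normalized log-likelihood ratio of a pair-HMM converges to a divergence rate, and they reduced consistency to the positivity of this rate. They proved positivity when the two parameters give different ratios of sequence lengths or, for matching marginals, different letter frequencies. Neither feature detects the evolutionary distance or the indel rate of a reversible model, and this case was left open. The extension to several sequences in [A10] has the same limitation. To our knowledge, the gap has not been closed, and no limit law for the MLE is known.

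More is known about other estimators. Daskalakis and Roch [DR13] and Ganesh and Zhang [GZ19] reconstruct trees from correlations between letter counts in long blocks. In the opposite direction, $k$-mer counts of whole sequences do not suffice for fixed $k$ [FLR22]. None of these results concerns the likelihood.

Our starting point is an idea of Nadtochiy and Yin [NY22], developed for partially observed diffusions with finitely many parameter values. They avoid any analysis of the filter by showing that the likelihood ratio vanishes unless certain stationary averages of test functions, computed for the *fully observed* system, agree. We prove a criterion of the same kind. The new difficulty is that the observed sequences have no common clock, since their relative offset wanders like a random walk. Moreover, a positive divergence rate requires exponentially small errors, and a wrong model may explain the data by a very different alignment.

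Theorem 1 overcomes this difficulty by searching for a long increasing chain of locally correlated windows. The same chains show that two alignments drawn from the posterior meet quickly, and this gives asymptotic normality (Theorem 2). In Section 3 we verify the conditions for pair-HMMs (Theorem 3) and for TKF91 on an unknown tree (Theorem 4). The number of sequences is fixed and the parameter sets are compact throughout.

Several tools are borrowed. The block correlation (4) is a variant of the statistic of [DR13]. We use the Nishimori identity [I99] and the path switching of [KM59]. The passage from forgetting to normality follows [BP66, BRR98], and the treatment of the Fisher information is related to [D05].

## 2 Consistency of MLE for unaligned sequences

Fix a finite alphabet $A$ and a number $K\ge2$ of *tracks*. A *labelled chain* is a Markov chain $\xi$ on a finite set, with an irreducible aperiodic transition matrix $P$, in which every state carries a track and a letter. We assume that every track is carried by some state. At each step, the chain appends the letter of its state to the corresponding track.

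Let $X_{a,b}$ be the $K$-tuple of words written at the times in $(a,b]$. It does not record the order in which the tracks were visited. Let $N^k_s$ be the number of letters written on track $k$ during $(0,s]$.

Consider a family of labelled chains $P_\theta$, with initial laws $\nu_\theta$ and terminal weights $\omega_\theta\ge0$. The set $\Theta$ is a finite disjoint union of compact metric spaces. On each of them, the states, the labels and the zeros of $(P_\theta,\nu_\theta,\omega_\theta)$ are fixed, and the entries are continuous. The likelihood of a tuple $x$ of total length $n$ is

$$L(\theta;x):=\sum_{\gamma\text{ writes }x}\nu_\theta(\gamma_1)\prod_{s=2}^nP_\theta(\gamma_{s-1},\gamma_s)\,\omega_\theta(\gamma_n).\tag{1}$$

Under the true law $\mathbb P^0$, the chain has matrix $P_{\theta_0}$ and $\xi_1\sim\nu_{\theta_0}$. We observe $X_{0,\tau_T}$, where $\tau_T$ are any random times such that, a.s., $\tau_T/T$ tends to a positive constant and $\omega_{\theta_0}(\xi_{\tau_T})>0$ for large $T$. We put

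$$L_T(\theta):=L(\theta;X_{0,\tau_T}),\qquad \hat\theta_T\in\operatorname{argmax}_{\theta\in\Theta}L_T(\theta).$$

Our conditions involve the two-sided stationary chain. For a test function $\phi:A^r\to\mathbb R$, let $\phi^k_s$ be the value of $\phi$ on the last $r$ letters of track $k$ if $\xi_s$ writes on this track, and zero otherwise. Let $m_k$ be the probability that $\xi_0$ writes on track $k$. For $k\neq l$, define

$$\mu_k(\phi):=\frac{\mathbb E\phi^k_0}{m_k},\qquad 
\Gamma_{kl}(\phi,\psi):=\sum_{s\in\mathbb Z}\mathbb E\Big[(\phi-\mu_k(\phi))^k_0\,(\psi-\mu_l(\psi))^l_s\Big].$$

We call the collection $(m,\mu,\Gamma)$ the *signature* of the chain.

Let $\zeta_s$ consist of $\xi_s$ and the last $r$ letters of every track. This is a stationary finite Markov chain. It is mixing, hence irreducible and aperiodic on its support. Thus the series above converges geometrically, and each coordinate of the signature is a smooth function of the positive entries of $P$.

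**Theorem 1.** *Let $\Theta'\subset\Theta$ be compact, and assume that no $\theta\in\Theta'$ has the same signature as $\theta_0$. Then there is $c>0$ such that, $\mathbb P^0$-a.s., for all large $T$,*

$$\sup_{\theta\in\Theta'}L_T(\theta)/L_T(\theta_0)\le e^{-cT}.$$

*In particular, if no other parameter shares the signature of $\theta_0$, then $\hat\theta_T\to\theta_0$ a.s.*

For the limit law we need the following conditions.

**Assumption 1.** Near $\theta_0$, the set $\Theta$ is an open subset of $\mathbb R^d$ and $(P_\theta,\nu_\theta,\omega_\theta)$ is $C^2$. In addition:

1. There is a set $S_0$, containing one state for each pair (track, letter), such that $P_{\theta_0}$ is positive on $S_0\times S_0$.
2. For each $l\ne1$, the form $\Gamma_{1l}$ is not identically zero at $\theta_0$.
3. For each $v\neq0$, some coordinate of the signature has a nonzero derivative at $\theta_0$ in the direction $v$.

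**Theorem 2.** *Let Assumption 1 hold, and assume that no other parameter shares the signature of $\theta_0$. Let $I_n$ be the Fisher information at $\theta_0$ of the stationary law of $X_{0,n}$. Then $I_n/n$ converges to a positive definite matrix $I$, and, under $\mathbb P^0$,*

$$\sqrt{\tau_T}\,(\hat\theta_T-\theta_0)\Rightarrow\mathcal N(0,I^{-1}).$$

None of these conditions involves the conditional law of the alignment. The form $\Gamma$ sums over all lags, which is why it can be estimated without knowing the exact offset between the tracks. In Section 3, test functions depending on two letters will suffice.

We use two standard facts about a stationary, irreducible, aperiodic finite chain, such as $\xi$ or $\zeta$. Here and below, $c,C>0$ are constants that may change from line to line. First, for every centered function $f$,

$$\mathbb P\Big(\Big|\sum_{s=1}^nf(\zeta_s)\Big|>x\sqrt n\Big)\le Ce^{-cx^2}.\tag{2}$$

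Second, let $J_1,\dots,J_q$ be sets of times at mutual distance at least $g$, each a union of at most two intervals. For large $g$,

$$\operatorname{Law}(\zeta_{J_1},\dots,\zeta_{J_q})\le(1+Ce^{-cg})^q\bigotimes_{i}\operatorname{Law}(\zeta_{J_i}).\tag{3}$$

To see (3), fill in any gap shorter than $g$ inside a set $J_i$. Across each remaining gap, the transition probabilities equal the stationary ones up to a factor $1+O(e^{-cg})$.

Theorem 1 will follow from the next proposition.

**Proposition 1.** *If two stationary labelled chains, with laws $\mathbb P$ and $\mathbb P'$, have different signatures, then there are sets $G_n$ such that*

$$\mathbb P(X_{0,n}\notin G_n)+\mathbb P'(X_{0,n}\in G_n)\le Ce^{-cn}.$$

The proof uses two lemmas. The first turns small local errors into exponentially small global ones.

**Lemma 1.** *For every $\eta>0$ there is $\varepsilon>0$ such that the following holds for all large $\ell$ and all $M$. For $0\le u,v<M$, let $E_{uv}$ be events of probability at most $\varepsilon$, determined by $\xi$ on $(u\ell,(u+3)\ell]\cup(v\ell,(v+3)\ell]$. Then the probability that there exist $q\ge\eta M$, $u_1<\dots<u_q$ and $v_1<\dots<v_q$ for which all $E_{u_iv_i}$ occur is at most $e^{-M}$.*

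*Proof.* There are at most $4^M$ such pairs of sequences. Fix one, and say that $i$ and $j$ conflict if one of $u_i,v_i$ is within $3$ of one of $u_j,v_j$. Each index conflicts with at most $28$ indices, itself included. We can therefore select at least $q/28$ events that depend on sets at mutual distance at least $\ell$. By (3), the total probability is at most $4^M(2\varepsilon)^{\eta M/28}$. ∎

The second lemma provides the local statistic. Fix tracks $k\ne l$ and test functions $\phi,\psi$ with $\mu_k(\phi)=\mu_l(\psi)=0$. Let $\ell=J^6$ for an integer $J$, and let $B\in\{J^4,J^5\}$.

Given a position $i$ on track $k$, let $U_q$ be the sum of $\phi$ over the windows that start after $i$ and end in $(i+m_kqB,\ i+m_k(q+1)B]$. Given a position $j$ on track $l$, define $V_q$ in the same way from $\psi$ and $m_l$. Set

$$W_B(i,j):=\frac1\ell\sum_{q=0}^{\ell/B-1}U_qV_q.\tag{4}$$

This statistic uses at most $m_k\ell$ letters following $i$ and at most $m_l\ell$ letters following $j$.

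**Lemma 2.** *For every $\delta>0$ and both values of $B$,*

$$\sup_{s,s'\ge0}\mathbb P\Big(\Big|W_B(N^k_s,N^l_{s'})-\Gamma_{kl}(\phi,\psi)\Big(1-\frac{|s-s'|}{B}\Big)_+\Big|>\delta\Big)=O(\ell^{-3}).$$

The proof is given in the Appendix.

*Proof of Proposition 1.* **Step 1.** Suppose that $(m,\mu)\ne(m',\mu')$. Then $m_k\mu_k(\phi)$ differs between the two chains for some $k$ and $\phi$. The sum of $\phi$ over all windows of track $k$ in $X_{0,n}$ equals $\sum_{s=1}^n\phi^k_s+O(1)$, and (2) gives the claim.

From now on $(m,\mu)=(m',\mu')$. Choose $k,l$ and centered $\phi,\psi$ for which the two values $\Gamma,\Gamma'$ of $\Gamma_{kl}(\phi,\psi)$ differ. The claim is symmetric in the two chains, so we may assume that $\Gamma\neq0$.

**Step 2.** Let $\delta=\frac13\min(|\Gamma|,|\Gamma-\Gamma'|)$. Call $(i,j)$ a *hit* if $|W_B(i,j)-\Gamma|\le\delta$ for both values of $B$. Lemma 2 gives three properties.

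- (H1) Under $\mathbb P$, the point $(N^k_s,N^l_s)$ is a hit with probability $1-O(\ell^{-3})$.
- (H2) Under $\mathbb P$, if $|s-s'|\ge\ell$, then $(N^k_s,N^l_{s'})$ is a hit with probability $O(\ell^{-3})$.
- (H3) Under $\mathbb P'$, the bound in (H2) holds for all $s,s'$.

Indeed, under $\mathbb P'$, if $|s-s'|\ge J^4$ then $W_{J^4}$ is close to $0$, and otherwise $W_{J^5}$ is close to $\Gamma'$. This is the purpose of the two scales: a stronger correlation that is partly misaligned cannot imitate $\Gamma$ on both.

**Step 3.** Let $\underline m$ be the smallest of $m_1,\dots,m_K$. We refer to $(u\ell,(u+1)\ell]$ as *cell* $u$, for $0\le u<M:=\lfloor n/\ell\rfloor+1$. We use three terms.

- Cell $u$ is *full* if every track $k'$ receives at least $m_{k'}\ell$ letters during the next two cells.
- Cell $u$ is *regular* if it is full, every track receives at least $\underline m\ell/2$ letters in it, and $(N^k_{u\ell},N^l_{u\ell})$ is a hit.
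- A sequence of hits is *spread* if both coordinates increase by at least $\ell$ at each step.

Regularity is determined by $\xi$ on $(u\ell,(u+3)\ell]$. Any $q$ regular cells yield a spread sequence of at least $q\underline m/3$ hits, obtained by keeping every $\lceil2/\underline m\rceil$-th cell.

Let $G_n$ be the set of tuples that contain a spread sequence of at least $\underline mM/6$ hits. By (H1) and (2), the $\mathbb P$-probability that a cell is irregular tends to zero as $\ell\to\infty$. Apply Lemma 1, with $E_{uu}$ the event that cell $u$ is irregular and $E_{uv}=\emptyset$ for $u\neq v$. For large fixed $\ell$, at most $M/4$ cells are irregular, except with probability $e^{-M}$. Discarding the last three cells, we obtain $\mathbb P(X_{0,n}\notin G_n)\le e^{-M}$ for $M\ge12$.

**Step 4.** Now let $E_{uv}$ be the event that one of the cells $u,v$ is not full, or that $(N^k_s,N^l_{s'})$ is a hit for some $s,s'$ with $\lfloor s/\ell\rfloor=u$ and $\lfloor s'/\ell\rfloor=v$. These events depend on the intervals required in Lemma 1. By (H3) and (2), $\mathbb P'(E_{uv})=O(1/\ell)$.

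Every hit in $X_{0,n}$ has the form $(N^k_s,N^l_{s'})$ with $s,s'\le n$. Only one letter is written per step, so both $\lfloor s/\ell\rfloor$ and $\lfloor s'/\ell\rfloor$ increase strictly along a spread sequence. Lemma 1 gives $\mathbb P'(X_{0,n}\in G_n)\le e^{-M}$ for large fixed $\ell$. ∎

*Proof of Theorem 1.* Fix $\theta\in\Theta'$, and apply Proposition 1 to the stationary laws $\mathbb P$ and $\mathbb P'$ of $\theta_0$ and $\theta$. By (1),

$$L(\theta;x)\le C\,\mathbb P'(X_{0,n}=x),\qquad \mathbb P^0\big(X_{0,n}=x,\ \omega_{\theta_0}(\xi_n)>0\big)\le CL(\theta_0;x).$$

Consequently,

$$\mathbb E^0\Big[\frac{L(\theta;X_{0,n})}{L(\theta_0;X_{0,n})};\ X_{0,n}\in G_n,\ \omega_{\theta_0}(\xi_n)>0\Big]\le Ce^{-cn}.$$

We also have $\mathbb P^0\le C\mathbb P$. By Markov's inequality and the Borel–Cantelli lemma, the ratio is a.s. at most $e^{-cn/2}$ for all large $n$ with $\omega_{\theta_0}(\xi_n)>0$. For $\theta'$ in a neighborhood of $\theta$, continuity of the entries gives $L(\theta';x)\le e^{c(n+1)/4}L(\theta;x)$. Finitely many such neighborhoods cover $\Theta'$. ∎

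### 2.1 Proof of Theorem 2

In this subsection, $\mathbb P$ is the stationary law at $\theta_0$. Let $F_{a,b}(\theta)$ be the logarithm of the sum (1) for the data $X_{a,b}$. Unless stated otherwise, we use the *stationary weights*: the stationary law of $P_\theta$ in place of $\nu_\theta$, and $1$ in place of $\omega_\theta$. The next proposition shows that the two ends of an interval decouple.

**Proposition 2.** *There is a closed ball $\mathcal B$ around $\theta_0$ with the following property. Let $a\le a'<b'\le b$, with $n:=b'-a'$ and $b-a\le3n$. Give each of the four endpoints either its stationary weight or its weight from (1). Let $E$ be the event that the true path has positive weight at all four endpoints. Then, for every $p<\infty$,*

$$\mathbb E\Big[\mathbf 1_E\,\|F_{a,b}+F_{a',b'}-F_{a,b'}-F_{a',b}\|^p_{C^2(\mathcal B)}\Big]\le C_pe^{-c_pn}.$$

*Proof.* Take $a=0$. For each of the four intervals, the normalized terms of (1) define a posterior law on paths. The *position* $z_s(\gamma)\in\mathbb Z^K$ of such a path is the value of $N$ at the left endpoint, plus the numbers of letters that $\gamma$ has written by time $s$. Its coordinates sum to $s$. Two paths *meet* if they have the same position and the same state at some time in $(a',b']$.

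**Step 1.** We show that a posterior path at $\theta_0$ is usually close to the true path. Using Assumption 1(2), define hits for each pair of tracks $(1,l)$, with $\delta=|\Gamma|/3$. Properties (H1) and (H2) still hold. We now require that a regular cell start at a hit for every $l$, and also that it contain a visit to $S_0$.

Fix an integer $R$ with $(R-1)\underline m/2\ge2K+4$, put $\eta=1/(30R)$, and then take $\ell$ large. Let $M=\lfloor b/\ell\rfloor+1$. Call cell $u$ *inner* if $(u\ell,(u+3)\ell]\subset(a',b']$.

Let $\gamma$ be drawn from one of the four posteriors at $\theta_0$. Write $w(g)$ for the weight of a path $g$, and $Z(x)$ for the total weight of the paths that write $x$. The probability that $E$ occurs and the data equal $x$ is at most $CZ(x)$. Hence

$$\mathbb P(E,\ \gamma=g)\le Cw(g),$$

and this is at most a constant times the stationary probability of $g$. As in Step 3 of the preceding proof, at most $\eta M$ inner cells are irregular for $\gamma$, except on a part of $E$ of probability $Ce^{-M}$.

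Let $u$ be an inner cell that is regular for $\gamma$, and put $z=z_{u\ell}(\gamma)$. Since $\gamma$ writes the true words, each $(z^1,z^l)$ is a hit for the true data. Let $s_l\ge0$ be the first time at which $N^l=z^l$. Call $u$ *astray* if $|s_l-s_1|\ge\ell$ for some $l$.

If more than $\eta M$ cells are astray, then for some $l$ there is a spread sequence of at least $\eta M\underline m/(3K)$ hits $(N^1_s,N^l_{s'})$ with $|s-s'|\ge\ell$. Repeat Step 4 of the preceding proof, restricted to such pairs and with (H2) in place of (H3). It bounds the probability of this event by $Ke^{-M}$.

If $u$ is not astray, then $|z^l-N^l_{s_1}|\le\ell$ for all $l$. Summing over $l$ gives $|u\ell-s_1|\le K\ell$, and therefore

$$|z_{u\ell}(\gamma)-N_{u\ell}|_\infty\le(K+1)\ell.\tag{5}$$

**Step 2.** Let $\gamma,\gamma'$ be drawn independently, given $\xi$, from two of the posteriors at $\theta_0$. We show that

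$$\mathbb P(E,\ \gamma\text{ and }\gamma'\text{ do not meet})\le Ce^{-cn}.\tag{6}$$

Group the inner cells into slabs of $R$ consecutive cells. In a slab, let $y,\bar y$ be the positions of $\gamma$ at its first and last visits to $S_0$, and define $y',\bar y'$ likewise. Call the slab *open* if these visits exist and, coordinatewise,

$$(y\vee y')+2\le\bar y\wedge\bar y'.$$

Suppose that no cell of a slab is irregular or astray for either path. By (5), the two paths enter the slab within $(2K+2)\ell$ of each other. In every coordinate, each path advances by at most $\ell$ up to its first visit, and by at least $(2K+4)\ell$ up to its last visit. So the slab is open. By Step 1, at most $4\eta M$ slabs fail this condition. Thus, for large $n$, at least $n/(2R\ell)$ slabs are open, except with probability $Ce^{-cn}$.

Now condition on $\xi$, on the times and positions of all first and last visits, and on both paths except strictly between these visits in each slab. The remaining segments are conditionally independent. The law of each is proportional to a product of transition probabilities, with a normalizing constant at most $1$.

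In an open slab, Assumption 1(1) allows each segment to stay in $S_0$, to reach $y\vee y'$, to write one letter on track $1$, and then to continue to its prescribed end. If both segments do so, the paths meet. This has conditional probability at least $p_0^{2R\ell}$, where $p_0=\min_{S_0\times S_0}P_{\theta_0}$. Independence over the open slabs gives (6).

**Step 3.** Let $q_1(\theta)$ be the posterior probability that independent paths on $(a,b]$ and $(a',b']$ do not meet. Define $q_2(\theta)$ likewise for $(a,b']$ and $(a',b]$. Exchanging the two paths after their first meeting is a weight-preserving bijection between the two sets of meeting pairs. Hence, when $q_1,q_2<1$,

$$F_{a,b}+F_{a',b'}-F_{a,b'}-F_{a',b}=\log(1-q_2)-\log(1-q_1).\tag{7}$$

The logarithm of the posterior probability of any path has gradient $O(n)$ and Hessian $O(n^2)$. It follows that

$$q_i(\theta)\le e^{Cn|\theta-\theta_0|}q_i(\theta_0),\qquad \|q_i\|_{C^2(\mathcal B)}\le Cn^2\sup_{\mathcal B}q_i.$$

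By (6) and Markov's inequality, $q_i(\theta_0)\le e^{-cn}$ on $E$, except with probability $Ce^{-cn}$. For a small enough ball, (7) is then exponentially small in $C^2(\mathcal B)$. On the exceptional part of $E$, we use the deterministic bound $\|F\|_{C^2(\mathcal B)}\le Cn^2$ for each of the four terms. ∎

*Proof of Theorem 2.* **Step 1.** We approximate the log-likelihood by a stationary sum. Put $D_s^{(j)}:=F_{s-j,s}-F_{s-j,s-1}$, with $F_{a,a}=0$. Proposition 2 applies to $D^{(j+1)}_s-D^{(j)}_s$ for $j\geq2$. Thus $D_s^{(j)}$ converges exponentially fast, in every $L^p(C^2(\mathcal B))$, to a stationary ergodic sequence $D_s$ adapted to $\mathcal F_s:=\sigma(\xi_u:u\le s)$. Since $F_{0,n}=\sum_{s=1}^nD_s^{(s)}$, the difference $F_{0,n}-\sum_{s=1}^nD_s$ converges in these spaces.

To restore the weights in (1), we apply Proposition 2 three times.

- With $a=a'$, the effect of changing the left weight varies by an exponentially small amount when the interval is extended by one step to the right.
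- With $b'=b$, the same holds for the right weight and extensions to the left.
- With $a=a'$ and $b'=b$, the two effects add up to an exponentially small error.

Summing over the extensions, we see that, on $\{\nu_{\theta_0}(\xi_1)\omega_{\theta_0}(\xi_n)>0\}$,

$$\Big\|\log L(\cdot\,;X_{0,n})-\sum_{s=1}^nD_s\Big\|_{C^2(\mathcal B)}\tag{8}$$

is bounded in every $L^p$, uniformly in $n$. By the Borel–Cantelli lemma, it is a.s. $o(\sqrt n)$.

**Step 2.** Let $g_s=\nabla D_s(\theta_0)$. Since $\mathbb E\nabla F_{0,n}(\theta_0)=0$, we have $\mathbb Eg_s=0$. Approximation of $D_s$ by $D_s^{(\lceil s/2\rceil)}$, together with mixing, shows that $\|\mathbb E[g_s|\mathcal F_0]\|_2$ decays exponentially. Following [G69], put

$$y_s:=\sum_{j\ge1}\mathbb E[g_{s+j}|\mathcal F_s],\qquad d_s:=g_s+y_s-y_{s-1}.$$

The $d_s$ are stationary, ergodic, square integrable martingale differences. For a fixed $Y\in L^2$,

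$$\nabla F_{0,n}(\theta_0)=\sum_{s=1}^nd_s+Y-y_n+o_{L^2}(1).\tag{9}$$

Thus $I_n/n\to I:=\mathbb Ed_0d_0^\top$. The identity $I_n=-\mathbb E\nabla^2F_{0,n}(\theta_0)$ gives $I=-\mathbb E\nabla^2D_0(\theta_0)$.

**Step 3.** We show that $I$ is positive definite. Suppose that $v^\top Iv=0$, and write $\partial$ for the derivative at $\theta_0$ in the direction $v$. By (9), every function $W$ of $X_{0,n}$ satisfies

$$\partial\,\mathbb E_\theta W=\operatorname{Cov}(W,\partial F_{0,n}),\qquad \partial F_{0,n}=v\cdot(Y-y_n)+o_{L^2}(1).\tag{10}$$

Let $S_n$ be the score of $(\zeta_1,\dots,\zeta_n)$ in the direction $v$. Then $\partial\,\mathbb E_\theta W=\mathbb E[WS_n]$ for every function $W$ of these variables, and $\|S_n\|_2=O(\sqrt n)$.

Let $U$ be the sum of $\phi$ over the windows of track $k$ in $X_{0,n}$, and let $\tilde U=\sum_{s=1}^n\phi_s^k$. The difference $\tilde U-U$ is bounded and converges a.s. Taking $W=U/n$ in (10) gives $\partial(m_k\mu_k(\phi))=0$. Hence $\partial m=0$ and $\partial\mu=0$.

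Next, we claim that if $U',V'$ are centered additive functionals of $(\zeta_{s-1},\zeta_s)$ over $(0,n]$, then the covariance of $U'V'/n$ with a fixed $Z\in L^2$, or with its shift by $n$, tends to zero. Indeed, $U'V'/n$ is bounded in $L^2$ by (2), so we may assume that $Z$ depends on finitely many times. Deleting the first and last $\lceil n^{1/4}\rceil$ terms of both sums changes $U'V'/n$ by $o(1)$ in $L^2$. What remains is asymptotically independent of $Z$ and of its shift.

Now let $\phi,\psi$ be centered at $\theta_0$, and define $V,\tilde V$ from $\psi$ and track $l$. The claim and (10) give $\partial\,\mathbb E_\theta[UV]=o(n)$. Since $\mathbb E[\tilde VS_n]=\partial\,\mathbb E_\theta\tilde V=0$, the claim also gives $\mathbb E[(\tilde U-U)\tilde VS_n]=o(n)$. The same holds with the two tracks exchanged, and $\mathbb E[(\tilde U-U)(\tilde V-V)S_n]=O(\sqrt n)$. Therefore

$$o(n)=\partial\,\mathbb E_\theta[\tilde U\tilde V]=\sum_{|s|<n}(n-|s|)\,\partial\operatorname{Cov}_\theta(\phi^k_0,\psi^l_s)=n\,\partial\Gamma_{kl}(\phi,\psi)+O(1).$$

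The last equality holds because the derivatives of the covariances decay geometrically, and because $\mu_k(\phi)$ and $\mu_l(\psi)$ vanish at $\theta_0$ together with their derivatives. Thus the whole signature has zero derivative, and Assumption 1(3) gives $v=0$.

**Step 4.** By Theorem 1, $\hat\theta_T\to\theta_0$, so $\nabla\log L_T(\hat\theta_T)=0$ for large $T$. By (8) and the ergodic theorem in $C(\mathcal B)$, the matrix $\tau_T^{-1}\nabla^2\log L_T$ converges uniformly to a continuous function that equals $-I$ at $\theta_0$. Moreover,

$$\nabla\log L_T(\theta_0)=\sum_{s=1}^{\tau_T}d_s+o(\sqrt{\tau_T})\quad\text{a.s.}$$

The law $\mathbb P^0$ has a bounded density with respect to $\mathbb P$ that depends only on $\xi_1$, so $(d_s)_{s\ge2}$ remain martingale differences under $\mathbb P^0$. The martingale invariance principle and the convergence of $\tau_T/T$ give $\tau_T^{-1/2}\sum_{s\le\tau_T}d_s\Rightarrow\mathcal N(0,I)$. Taylor's formula completes the proof. ∎

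## 3 Models of sequence evolution

We begin with the pair-HMM of [AGM06]. A stationary chain on $\{H,V,D\}$, with a positive transition matrix $\pi$, runs for $T$ steps. State $H$ writes a letter with law $f$ on the first track, and $V$ writes a letter with law $g$ on the second. State $D$, a *match*, writes a pair of letters with law $h$.

Let $\Theta_{\rm marg}$ be the set of parameters $\theta=(\pi,f,g,h)$ with positive entries for which $h$ has marginals $f$ and $g$. This constraint holds when substitutions are at equilibrium and inserted letters have the equilibrium law. The likelihood $L_T$ is the sum over all paths, of any length, that write the observed words. It is shown in [AGM06] that

$$D(\theta|\theta_0):=\lim_{T\to\infty}\frac1T\log\frac{L_T(\theta_0)}{L_T(\theta)}$$

exists a.s. and is a constant.

Write $\pi^*$ for the time reversal of $\pi$. Call $\pi$ *degenerate* if its determinant and its principal minors on $\{H,D\}$ and $\{V,D\}$ all vanish.

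**Theorem 3.** *Let $\theta,\theta_0\in\Theta_{\rm marg}$. Then $D(\theta|\theta_0)=0$ if $f=f_0$, $g=g_0$, and at least one of the following holds:*

*(a) $h=h_0$ and $\pi\in\{\pi_0,\pi_0^*\}$;*

*(b) $h=h_0=f\otimes g$, and the two models have the same limiting ratio of sequence lengths;*

*(c) $\pi$ and $\pi_0$ are degenerate, their $HH$ entries agree, their $VV$ entries agree, and*

$$\pi_{DD}\,(h-f\otimes g)=(\pi_0)_{DD}\,(h_0-f\otimes g).$$

*In all other cases, $D(\theta|\theta_0)>0$.*

**Remark 1.** Case (a) reflects the familiar fact that the order of insertions and deletions within a gap is invisible. In case (c), a deletion followed by an insertion imitates a substitution. This case does occur. Take both rows $V$ and $D$ equal to $(p',q,r)$, and row $H$ equal to $(p,\,1-p-pr/p',\,pr/p')$. Varying $r$ near $1-p-q$, with $p'=1-q-r$ and $h$ adjusted as in (c), gives a curve of parameters with zero divergence.

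**Corollary 1.** *Assume that $h_0\ne f_0\otimes g_0$, and consider either of the following submodels of $\Theta_{\rm marg}$:*

*(i) the rows of $\pi$ are equal;*

*(ii) $\pi$ is invariant under the exchange of $H$ and $V$, and $\pi_0$ is not degenerate.*

*The MLE over any compact subset of the submodel that contains $\theta_0$ is strongly consistent. If $\theta_0$ is an interior point of this subset, the conclusion of Theorem 2 holds.*

Next we turn to the TKF91 model. Consider an unrooted tree with $K$ labelled leaves, no vertices of degree two, and edge lengths $t_e>0$. Let $Q$ be a reversible rate matrix on $A$, where $|A|\ge2$, with positive off-diagonal entries and stationary law $f$. We let $Q$ range over a smooth submanifold of such matrices.

Place the root at the midpoint of the edge leading to leaf $1$. The root sequence consists of an immortal link followed by $T$ independent letters with law $f$. Along each edge, letters mutate according to $Q$ and are deleted at rate $1$. Every letter, and the link, inserts a new letter with law $f$ to its right at rate $1$. Setting the common indel rate to $1$ only fixes the unit of time.

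We observe the leaf sequences. The likelihood $L_T$ is their probability given the root length, summed over all root lengths. Equal insertion and deletion rates, with this flat weight, form the long-sequence limit of the equilibrium model of [TKF91].

**Theorem 4.** *Let $\Theta$ be any compact set of triples (topology, edge lengths, $Q$) that contains $\theta_0$. Almost surely, the MLE has the true topology for all large $T$, and $\hat\theta_T\to\theta_0$. The likelihood ratio, maximized over all wrong topologies, decays exponentially in $T$. If $\theta_0$ is an interior point of $\Theta$, the conclusion of Theorem 2 holds for the edge lengths and $Q$.*

### 3.1 Proof of Theorem 3 and Corollary 1

Include the emitted letter in the state, and split each match into two consecutive steps, one for each track. Let $\omega=0$ in the middle of a match and $\omega=1$ otherwise. This puts the model in the form (1). The states of types $H$ and $V$ form a set $S_0$ as in Assumption 1.

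**Step 1.** We compute the part of the signature that we need. Let $\rho$ be the number of matches per step of the labelled chain. For $i,j\geq1$, let $G(i,j)$ be the probability of a match at $(i,j)$, given a match at $(0,0)$. Put $\chi=h-f\otimes g$, and view it as a bilinear form.

Let $\alpha,\beta:A\to\mathbb R$ be centered under $f$ and $g$. Given the path in $\{H,V,D\}$, the letters are independent except within matches, and their laws are $f$ and $g$. Hence, for $\phi=\alpha(x_0)\alpha(x_i)$ and $\psi=\beta(y_0)\beta(y_j)$,

$$\Gamma_{12}(\alpha,\beta)=\rho\,\chi(\alpha,\beta),\qquad \Gamma_{12}(\phi,\psi)=\rho\,\chi(\alpha,\beta)^2\,G(i,j).\tag{11}$$

Denote the principal minors of order two of $\pi$ by $M_{HV},M_{HD},M_{VD}$. Then $\det(\mathrm{Id}-\pi\operatorname{diag}(z,w,u))=\Delta-u\Lambda$, where

$$\Delta=1-\pi_{HH}z-\pi_{VV}w+M_{HV}zw,\qquad \Lambda=\pi_{DD}-M_{HD}z-M_{VD}w+(\det\pi)zw.$$

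By the Schur complement formula, the displacement from one match to the next has generating function $zw\Lambda/\Delta$. In particular, $\Lambda(1,1)=\Delta(1,1)$. The renewal equation gives

$$\hat G:=\sum_{i,j}G(i,j)z^iw^j=\frac{zw\Lambda}{\Delta-zw\Lambda}.\tag{12}$$

Note that $\pi$ is degenerate exactly when $\Lambda$ is constant.

The polynomials $\Delta$ and $\Lambda$ are coprime. Indeed, the only possible factorization of $\Delta$ is $(1-\pi_{HH}z)(1-\pi_{VV}w)$, which would force $\pi_{HV}\pi_{VH}=0$. If $\Delta$ divided $\Lambda$, we would have $\Lambda=\pi_{DD}\Delta$, and so $\pi_{DD}=1$.

**Step 2.** If the signatures differ, then $D(\theta|\theta_0)>0$ by Theorem 1. Suppose that they agree. Then $f=f_0$, $g=g_0$, and the length ratios agree. If $\chi_0=0$, then (11) gives $\chi=0$, which is case (b). Otherwise, (11) gives

$$\chi=\kappa\chi_0,\qquad G=G_0/\kappa\tag{13}$$

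for some $\kappa>0$. By (12),

$$\Delta\Lambda_0-\kappa\Delta_0\Lambda=(1-\kappa)zw\Lambda\Lambda_0.$$

By coprimality, $\Lambda$ and $\Lambda_0$ divide each other. Evaluating at the origin, we obtain

$$\Lambda=\Lambda_0/\kappa,\qquad\Delta-\Delta_0=(1-\kappa)zw\Lambda.$$

If $\kappa\ne1$, then $\Lambda$ is constant, because $\Delta-\Delta_0$ has degree at most one in each variable. This is case (c).

If $\kappa=1$, then $h=h_0$, and all principal minors of $\pi$ and $\pi_0$ agree. The minors determine the weights of the cycles of lengths one and two. They also determine the sum and the product of the weights of the two oriented triangles. After replacing $\pi_0$ by $\pi_0^*$ if necessary, all cycle weights agree. Hence $\pi(e,e')=\pi_0(e,e')u(e')/u(e)$ for a positive vector $u$. Both matrices are stochastic, so $\pi_0u=u$ and $u$ is constant. This is case (a).

**Step 3.** We prove that the divergence vanishes in the three cases. Since $\pi$ is positive, starting the path from $D$ and adding a final transition to $D$ changes the likelihood by bounded factors. At each match, write $h=(f\otimes g)(1+\tilde\chi)$ with $\tilde\chi=\chi/(f\otimes g)$, and expand the product. For words $x,y$, the likelihood equals, up to bounded factors,

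$$\prod_if(x_i)\prod_jg(y_j)\ \sum\ \prod_{p=1}^{q+1}G(i_p-i_{p-1},\,j_p-j_{p-1})\prod_{p=1}^q\tilde\chi(x_{i_p},y_{j_p}).\tag{14}$$

The sum is over $q\ge0$ and over the sequences $(i_p,j_p)$, strictly increasing in both coordinates, from $(i_0,j_0)=(0,0)$ to $(i_{q+1},j_{q+1})=(|x|+1,|y|+1)$.

Whenever (13) holds, the likelihood ratio is therefore bounded above and away from zero. In case (a), (13) holds with $\kappa=1$. In case (c), it holds because (12) becomes

$$\hat G=\frac{\pi_{DD}\,zw}{1-\pi_{HH}z-\pi_{VV}w-(1-\pi_{HH}-\pi_{VV})zw}.$$

In case (b), the sum in (14) equals $G(|x|+1,|y|+1)\le1$, and the observed lengths lie within $o(T)$ of the common limiting ray. Fix $\varepsilon>0$. Under either parameter, with probability tending to one, a path visits a point below $(|x|,|y|)$ within distance $\varepsilon T$. From there it reaches the required match with probability at least $c\,e^{-C\varepsilon T}$. Hence both sums are $e^{-o(T)}$. ∎

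*Proof of Corollary 1.* In both submodels the two oriented triangles have equal weights, so $\pi=\pi^*$. In (ii), case (c) is excluded. In (i), the entries $\pi_{HH}$ and $\pi_{VV}$ determine $\pi$, so case (c) forces $\theta=\theta_0$. By Step 2 above, no other parameter shares the signature of $\theta_0$. Assumption 1(2) follows from (11), and it remains to check Assumption 1(3).

Suppose that the signature has zero derivative in some direction, denoted by a dot. Then $\dot f=\dot g=0$, and (11) gives $\dot\chi=\kappa\chi$ and $\dot G=-\kappa G$ for a real number $\kappa$.

In (i), we have $\pi_{HH}=G(2,1)/G(1,1)$ and $\pi_{VV}=G(1,2)/G(1,1)$. Hence $\dot\pi=0$, and then $\kappa=0$.

In (ii), differentiation of (12) gives

$$\dot\Delta\Lambda-\Delta\dot\Lambda=\kappa\Lambda(\Delta-zw\Lambda).$$

The left side has degree at most two in each variable. Since $\Lambda$ is not constant, the right side has degree three in some variable unless $\kappa=0$. So $\kappa=0$. Coprimality and $\dot\Delta(0,0)=0$ then give $\dot\Delta=\dot\Lambda=0$. Thus $\pi_{HH}$, $\pi_{HH}^2-\pi_{HV}^2$ and $\pi_{DD}$ have zero derivatives, and again $\dot\pi=0$.

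In both cases $\dot h=0$ as well, so the direction is zero. ∎

### 3.2 Proof of Theorem 4

**Step 1.** We write the model as a labelled chain. Representations of this kind are known; see [HJP03].

On an edge of length $t$, put $\beta=t/(1+t)$. By [TKF91], a letter has the following possible outcomes.

- It survives and has $j\ge0$ new descendants, with probability $e^{-t}(1-\beta)\beta^j$.
- It dies and has $j\ge1$ new descendants, with probability $(1-\beta-e^{-t})(1-\beta)\beta^{j-1}$.
- It leaves nothing, with probability $\beta$.

The link has $j$ new descendants with probability $(1-\beta)\beta^j$. New descendants are independent with law $f$.

Process an infinite sequence of root letters, one after another, by the following recursion. First sample the *fate* of the current letter below its vertex: the edges on which it survives or dies, and its surviving copies at the leaves. Write these copies one at a time. Then go through the edges that the letter has entered, treating each edge after all edges below it. On each edge, generate the new descendants one at a time, and process each of them recursively. This writes every leaf sequence in the correct order.

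The depth of the recursion is bounded, and the offspring laws are geometric after their first term. So the procedure is a finite Markov chain. Observed only when it writes, it is an irreducible labelled chain $\xi$. For a fixed topology, its transition probabilities are smooth in $\theta$ and have fixed zeros.

The link acts as a root letter that has survived on every edge and has already written its copies. This defines $\nu_\theta$. Let $\tau_T$ be the number of letters written by the link and the first $T$ root letters, and put

$$\omega_\theta(s):=\mathbb E_\theta\big[\#\{T:\tau_T=n\}\mid\xi_n=s\big].$$

This weight does not depend on $n$, and it is smooth with fixed zeros. The likelihood is exactly (1). Each root letter has one descendant per leaf on average, so $\tau_T/T\to K$ a.s.

For each leaf $k$ and letter $a$, choose a state in which a root letter writes its only surviving copy, namely $a$ at leaf $k$. With positive probability, this root letter has no new descendants, and the next root letter has any prescribed fate. These states therefore satisfy Assumption 1(1).

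**Step 2.** We recover the parameter from the signature. The law $f$ is given by $\mu$. Let leaves $k,l$ be at distances $t_1,t_2$ from their last common ancestor, and put $t=t_1+t_2$ and $\beta_i=t_i/(1+t_i)$.

A letter of this ancestor survives to both leaves with probability $e^{-t}$. Two of its letters, separated by $j$ others, survive and are adjacent in both leaves with probability $e^{-2t}(1-\beta_1)(1-\beta_2)(\beta_1\beta_2)^j$. The sum over $j\ge0$ is

$$e^{-2t}\,\frac{(1-\beta_1)(1-\beta_2)}{1-\beta_1\beta_2}=\frac{e^{-2t}}{1+t}.$$

The ancestor has $1/K$ letters per step of $\xi$. By reversibility, the two copies of a letter have joint law $f(a)e^{tQ}(a,b)$. Arguing as for (11), we obtain, for centered $\alpha,\alpha'$,

$$\Gamma_{kl}(\alpha,\alpha')=\frac{e^{-t}}K\langle\alpha,e^{tQ}\alpha'\rangle_f,\qquad
\Gamma_{kl}(\alpha\otimes\alpha,\alpha\otimes\alpha)=\frac{e^{-2t}\,\langle\alpha,e^{tQ}\alpha\rangle_f^2}{K(1+t)}.$$

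The operator $e^{tQ}$ is positive definite on $L^2(f)$. This gives Assumption 1(2), and, for any centered $\alpha\ne0$,

$$1+t=\frac{K\,\Gamma_{kl}(\alpha,\alpha)^2}{\Gamma_{kl}(\alpha\otimes\alpha,\alpha\otimes\alpha)}.$$

Thus the signature determines all distances between leaves. It then determines $e^{tQ}$, and hence $Q$.

A tree with positive edge lengths and no vertices of degree two is determined by its leaf distances, and for a fixed topology its edge lengths are linear in these distances [SS03]. So the signature determines $\theta$. Moreover, near $\theta_0$, the formulas above express $\theta$ as a smooth function of finitely many coordinates of the signature, which gives Assumption 1(3). Theorems 1 and 2 now apply. ∎

## 4 Appendix

*Proof of Lemma 2.* Apply (2), with $x=J^{0.1}$, to $\phi^k$, to $\psi^l$, and to the centered indicators of the two tracks. Outside an event of probability $O(\ell^{-3})$, their sums over every subinterval $\mathcal I$ of $(s,s+2\ell]$ or $(s',s'+2\ell]$ are at most $J^{0.1}|\mathcal I|^{1/2}$ in absolute value. Assume that these bounds hold.

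For $p\le m_k\ell$, track $k$ then receives its $p$-th letter after time $s$ within $CJ^{3.1}$ steps of $s+p/m_k$. The same holds for track $l$ and $s'$. Define

$$\tilde U_q:=\sum_{u=qB+1}^{(q+1)B}\phi^k_{s+u},\qquad\tilde V_q:=\sum_{u=qB+1}^{(q+1)B}\psi^l_{s'+u},\qquad\tilde W:=\frac1\ell\sum_{q=0}^{\ell/B-1}\tilde U_q\tilde V_q.$$

We have $|U_q-\tilde U_q|+|V_q-\tilde V_q|\le CJ^{1.65}$ and $|\tilde U_q|,|\tilde V_q|\le J^{0.1}\sqrt B$. Since $B\ge J^4$,

$$|W_B(N^k_s,N^l_{s'})-\tilde W|\le CJ^{1.75}B^{-1/2}\le CJ^{-1/4}.$$

It remains to study $\tilde W$, without conditioning on the above event. The covariances decay geometrically, so

$$\mathbb E\tilde W=\sum_{u\in\mathbb Z}\mathbb E[\phi^k_0\psi^l_u]\Big(1-\frac{|u-(s'-s)|}B\Big)_+=\Gamma_{kl}(\phi,\psi)\Big(1-\frac{|s-s'|}B\Big)_++O(1/B).$$

By (2), the variables $\tilde U_q\tilde V_q/B$ are bounded in every $L^p$. Each depends on $\zeta$ through two intervals of length $B$, and these are within distance $B$ of the intervals of only a bounded number of other indices. We can therefore split the indices into a bounded number of classes, within which these sets are at mutual distance at least $B$.

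By (3), for large $\ell$, the joint law within a class is at most twice the product law. The Marcinkiewicz–Zygmund inequality gives

$$\|\tilde W-\mathbb E\tilde W\|_p\le C_p(B/\ell)^{1/2}\le C_pJ^{-1/2}.$$

Markov's inequality with $p=36$ completes the proof. ∎
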